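\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\m}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\T}{\mathcal T}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\wt}{\operatorname{wt}}

\title{Grothendieck--Teichm\"uller symmetries which are not motivic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

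\begin{abstract}
The Deligne--Drinfeld conjecture, now a theorem, identifies the Galois group of mixed Tate motives over $\Z$ with the automorphism group of the unipotent fundamental groupoids of the moduli spaces $\m_{0,n}$. We prove that non-motivic automorphisms appear as soon as the finite \'etale covers are added to this tower, and that no further varieties or morphisms can remove them.

To do so we compute the reductive quotient of the automorphism group of the unipotent fundamental groupoid, as a functor on all smooth varieties over $\overline\Q$. It is the group cut out by the algebraic cycles of dimension at most two on abelian varieties. Both this quotient and the unipotent radical are strictly larger than their motivic counterparts. It follows also that some algebraic relations between iterated integrals are not consequences of functoriality.
\end{abstract}

\maketitle

\section{Introduction}

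In \cite{Sou}, I.~Soud\`eres defines a motivic Grothendieck--Teichm\"uller group as the automorphism group of the tower of unipotent motivic fundamental groups of the $\m_{0,n}$. He embeds in it the Galois group of mixed Tate motives over $\Z$, and conjectures that it is Drinfeld's pro-unipotent group \cite{Dri}. Behind this construction lies a question going back to Grothendieck, Deligne \cite{Del89} and Drinfeld: does every symmetry of such a tower come from a Galois group?

Three positive answers are known.
\begin{itemize}
\item Drinfeld's pro-unipotent group is the Galois group of mixed Tate motives over $\Z$. Injectivity is Brown's theorem \cite{Bro}. Surjectivity was proved in \cite{OAI}; see also \cite{Wil,Hir}.
\item The automorphisms of the profinite fundamental groups of all varieties over $\Q$ form the absolute Galois group. This conjecture of Ihara and Oda--Matsumoto was proved by Pop; see \cite{Pop}.
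\item Ayoub \cite{Ayo} proved the motivic analogue of Pop's theorem. He completes the fundamental groups of all varieties with respect to all local systems of geometric origin.
\end{itemize}

The first result only concerns Tate motives. The direct way to go beyond them is to keep Deligne's unipotent fundamental groupoids, and to let the tower contain the finite \'etale covers of the $\m_{0,n}$, as the profinite tower does. By Belyi's theorem all curves over $\overline\Q$ then occur. We show that the answer becomes negative, however much the tower is enlarged.

Let $G$ be Nori's motivic Galois group of $\overline\Q$. Let $\Aut(\Pi)$ be the group of those automorphisms of the unipotent fundamental groupoids of all smooth varieties over $\overline\Q$ which commute with all morphisms. Let $\mathbf H$ be the group of natural automorphisms of the first homology of abelian varieties which preserve, up to Tate twist, the classes of algebraic cycles of dimension at most two.

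\begin{thm}\label{thmA}
There is a split exact sequence of affine group schemes over $\Q$
\[
1\longrightarrow \mathbf U\longrightarrow \Aut(\Pi)\longrightarrow \mathbf H\longrightarrow 1,
\]
with $\mathbf U$ pro-unipotent and $\mathbf H$ pro-reductive.
\end{thm}

The word \emph{tower} in the next statement is defined in \S\ref{sec:tower}. A tower may involve tangential base points and gluing maps, moduli of curves of higher genus, or indeed all varieties.

\begin{thm}\label{thmB}
Let $\T$ be any tower containing the connected finite \'etale covers of $\m_{0,4}$.
\begin{enumerate}
\item The group $\Aut(\T)$ contains a pro-torus of infinite dimension whose intersection with the image of $G$ is profinite.
\item Some complex point of $\Aut(\T)$ acts trivially on $\Gr^WH_1(X)$ for every $X$ in $\T$, and is not in the image of $G$.
\end{enumerate}
\end{thm}

The Deligne--Drinfeld conjecture is a statement about unipotent radicals, so part (2) disproves its direct analogue.

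For a small tower, extra automorphisms are easy to find, because the tower ignores most isogenies. The point here is that they persist for every tower. We use the functorial splitting of the weight filtration, in the manner of Deligne, Morgan \cite{Mor} and Hain \cite{Hai97}, to reduce to graded Lie algebras. We then determine which algebraic cycles the relations of these Lie algebras detect. The cycles which escape represent Weil's exceptional Hodge classes \cite{Weil}, and were constructed by Schoen \cite{Sch}. For part (2) we let them act on Ceresa cycles.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:review} states the results from Hodge theory and from the theory of motives which we use, and defines $\mathbf H$.
\item Section \ref{sec:geom} describes the relations in the graded Lie algebra of a smooth variety, and shows that $\mathbf H$ preserves them.
\item Section \ref{sec:aut} defines towers, lets $\mathbf H$ act on them, and proves Theorem \ref{thmA}.
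\item Section \ref{sec:comp} proves Theorem \ref{thmB} and gives the application to iterated integrals.
\item Section \ref{sec:open} says what is left undecided.
\end{itemize}

\section{Short review of unipotent fundamental groupoids}\label{sec:review}

Put $k=\overline\Q\subset\C$. Unless otherwise stated, varieties are smooth, connected and quasi-projective over $k$. Homology is Betti homology with rational coefficients.

\subsection{Base points and structure maps}
For $a,b\in X(k)$, let $\Pi(X;a,b)$ be the pro-unipotent completion of the set of homotopy classes of paths from $a$ to $b$. These affine $\Q$-schemes form a groupoid $\Pi(X)$.

Suppose that $X$ is the complement of a smooth connected divisor in a variety $X'$, and let $N$ be the normal bundle of this divisor with its zero section removed. A tubular neighbourhood turns base points of $N$ into base points of $X$, and gives a \emph{specialization map} $\Pi(N)\to\Pi(X)$. Tangential base points are obtained by iterating this construction \cite[\S15]{Del89}. A \emph{structure map} is a specialization map, or a map of groupoids induced by a morphism of varieties.

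\subsection{Hodge theory}
We use the following results of Morgan and Hain \cite{Mor,Hai87,HZ}. For the second one see also \cite[\S5]{Hai97}.
\begin{enumerate}
\item[(H1)] The ring $\mathcal O(\Pi(X;a,b))$ is a union of graded-polarizable mixed Hodge structures, with $W_{-1}=0$ and $W_0=\Q$. Its product, the composition of paths and the structure maps are morphisms of mixed Hodge structures.
\item[(H2)] Let $\mathfrak p=\Lie\Pi(X;a,a)$. The natural map $H_i(X)\to H_i(\mathfrak p)$ is a morphism of mixed Hodge structures, bijective for $i=1$ and surjective for $i=2$. The functor $\Gr^W$ commutes with Lie algebra homology.
\end{enumerate}
We write $\g(X)=\bigoplus_{j\geq1}\g_j(X)$, where $\g_j(X)=\Gr^W_{-j}\mathfrak p$. This Lie algebra in Hodge structures does not depend on $a$.

Fix, once and for all, a splitting over $\Q$ of the weight filtration of graded-polarizable mixed Hodge structures, functorial and compatible with tensor products. Such a splitting exists: by the Levi decomposition, the weight cocharacter lifts to a cocharacter $\wt$ of the Tannakian group of this category.

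\subsection{Motives}
We need three properties of $G$; see \cite{HMS,CG}.
\begin{enumerate}
\item[(M1)] The group $G$ acts on the $\Pi(X;a,b)$, compatibly with composition and with the structure maps. The action on truncated path modules comes from Beilinson's description of these modules as relative homology groups of powers of $X$ \cite[\S3]{DG}. For specialization maps, see the limit motives of \cite{Spi}, and \cite{Ayo}.
\item[(M2)] There is a triangulated tensor functor from Voevodsky's geometric motives with rational coefficients to $D^b(\operatorname{Rep}G)$. It sends the motive of $X$ to a complex $R(X)$ with homology $H_*(X)$.
\item[(M3)] The Hodge realization maps $\wt$ to a cocharacter of $G$. On the $\ell$-adic realization of a motive defined over a number field, an open subgroup of the Galois group acts through the image of $G$.
\end{enumerate}

\subsection{Two groups attached to abelian varieties}
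A \emph{Tate class} in a Hodge structure of weight $\pm2$ is a rational class of type $(\pm1,\pm1)$. A polarizable Hodge structure $P$ of weight $\pm2$ is the direct sum of its space of Tate classes and of a unique complement $P^\tr$. Morphisms of Hodge structures respect this decomposition.

The \emph{Lefschetz group} $\mathbf L$, as in \cite{Mil}, has as points in a $\Q$-algebra $\Lambda$ the following pairs $(g,\nu)$. Here $\nu\in\Lambda^\times$, and $g$ is a family of automorphisms of $H_1(A)\otimes\Lambda$, one for each abelian variety $A$ over $k$. The family commutes with homomorphisms, and multiplies the Riemann form of every polarization by $\nu$. The group $\mathbf L$ acts on $H_*(A)=\bigwedge H_1(A)$, and contragrediently on $H^*(A)$. We omit $\Lambda$ from the notation.

\begin{lem}\label{lem:L}
The group $\mathbf L$ commutes with all Hodge morphisms $H_1(A)\to H_1(B)$ and preserves all Hodge substructures of $H_1(A)$. It multiplies the Tate classes of $H_2(A)$ by $\nu$ and those of $H^2(A)$ by $\nu^{-1}$. It preserves $H_2(A)^\tr$ and $H^2(A)^\tr$.
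\end{lem}

\begin{proof}
Hodge morphisms come from homomorphisms up to isogeny, and Hodge substructures are images of such morphisms. The Tate classes of $H^2(A)$ are spanned by polarizations. A polarization identifies $H_2(A)$ with $H^2(A)$, equivariantly up to $\nu^2$. Finally, each of the two $\tr$-parts is the annihilator of the Tate classes of the dual space.
\end{proof}

\begin{defn}
The group $\mathbf H\subset\mathbf L$ is defined by the equations $g[S]=\nu^2[S]$ in $H_4(A)$, for all $A$ and all irreducible, possibly singular, surfaces $S\subset A$.
\end{defn}

Classes of curves are Tate classes, so they impose no further condition. The group $\mathbf H$ contains the Hodge torus. In every finite-dimensional representation $H_1(A)$ its image is therefore stable under adjunction for the Hodge metric. By Mostow's criterion, $\mathbf H$ is pro-reductive.

\section{Geometry of the relations in $\g(X)$}\label{sec:geom}

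\subsection{Relations of weight two}
The second half of the next proof pulls a correspondence back to a cover on which it splits into graphs. Mumford \cite{Mum} used this device for zero-cycles on surfaces.

\begin{prop}\label{prop:two}
A point $(g,\nu)$ of $\mathbf L$ belongs to $\mathbf H$ if and only if it preserves the kernel of $f^*\colon H^2(A)\to H^2(X)$ for every morphism $f$ from a projective variety $X$ to an abelian variety $A$. Equivalently, it must preserve $f_*H_2(X)$ for every such $f$.
\end{prop}

\begin{proof}
The two conditions are dual to one another.

Let $(g,\nu)$ be in $\mathbf H$. By Lemma \ref{lem:L}, we only have to show that $g$ preserves $f_*H_2(X)^\tr$. This space is zero if $\dim X\leq1$. Otherwise the Lefschetz hyperplane theorem allows us to assume that $X$ is a surface.

The space $H^2(X)^\tr$ is primitive. By the Hodge--Riemann relations, the intersection form is nondegenerate on each of its Hodge substructures. There is thus an orthogonal decomposition
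\[
H^2(X)^\tr=f^*H^2(A)^\tr\oplus P .
\]
The summand $P$ is also orthogonal to the Tate classes, hence to all of $f^*H^2(A)$. So $f_*(P\cap[X])=0$, and the projection formula gives
\[
f_*H_2(X)^\tr=H^2(A)^\tr\cap f_*[X],
\]
where $\cap$ is the cap product. The right-hand side is stable under $\mathbf H$.

Conversely, assume that $g$ preserves all the kernels. Let $S$ be a surface in an abelian variety $A$ of dimension $d$. Let $\theta\in H_2(A)$ be dual to the $(d-1)$-st power of a polarization. It is an algebraic class and a nondegenerate bivector. Multiplication by $\theta^{d-2}$ in the exterior algebra is therefore an isomorphism $H_2(A)\to H_{2d-2}(A)\simeq H^2(A)$. Put
\[
\Gamma^*\alpha=\theta^{d-2}\wedge(\alpha\cap[S]),\qquad \alpha\in H^2(A).
\]
Cap products and Pontryagin products with algebraic classes are algebraic correspondences. So $\Gamma^*$ is induced by a cycle $\Gamma$ of dimension $d$ in $A\times A$, through the formula $\Gamma^*\alpha=p_{1*}(p_2^*\alpha\cap\Gamma)$. We have $g\theta=\nu\theta$ and $g[A]=\nu^d[A]$, and a class in $H_4(A)$ is determined by its cap products with $H^2(A)$. Hence $g[S]=\nu^2[S]$ as soon as $g$ commutes with $\Gamma^*$. They commute on Tate classes, on which $g$ is a scalar.

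Over a dense open subset of the first factor, the support of $\Gamma$ is finite \'etale. Choose a projective variety $X$ and a dominant, generically finite morphism $f_0\colon X\to A$ over whose generic point this cover splits. Over a dense open subset $X_0$ of $X$, the pull-back of $\Gamma$ is a sum, with multiplicities $m_i$, of the graphs of maps $f_1,\dots,f_r$ to $A$. These maps extend to $X$, because $A$ is an abelian variety. The class
\[
f_0^*\Gamma^*\alpha-\sum_i m_if_i^*\alpha
\]
vanishes on $X_0$, so it is a combination of divisor classes. It depends on $\alpha$ through a morphism of Hodge structures, so it is zero for $\alpha\in H^2(A)^\tr$.

For such an $\alpha$, the class $\mathrm{pr}_0^*\Gamma^*\alpha-\sum m_i\,\mathrm{pr}_i^*\alpha$ on $A^{r+1}$ is thus killed by $(f_0,\dots,f_r)^*$. By assumption so is its image under $g$. As $g\alpha$ lies again in $H^2(A)^\tr$, we obtain
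\[
f_0^*\,g\,\Gamma^*\alpha=\sum_i m_if_i^*\,g\alpha=f_0^*\,\Gamma^*g\alpha .
\]
Since $f_0^*$ is injective, $g$ commutes with $\Gamma^*$.
\end{proof}

\subsection{Relations coming from the boundary}
Let $\overline X$ be a projective compactification of $X$ whose boundary is a strict normal crossing divisor $D$. Write $\g=\g(X)$. By (H2) we can choose a Hodge substructure $E=E_1\oplus E_2$ of $\g$ mapping isomorphically to $\g/[\g,\g]$. Here $E_1=H_1(\operatorname{Alb}\overline X)$, and $E_2$ consists of Tate classes. Let $F$ be the free Lie algebra on $E$, and write $\g=F/I$.

\begin{prop}\label{prop:pres}
The ideal $I$ is generated by $I_2\subset\bigwedge^2E_1$, together with those of its elements which have the form $[t,e]$, where $t$ is a Tate class of $F_2$ and $e$ is either in $E_1$ or a Tate class of $F_2$. Moreover $I_2^\tr$ is the image of $H_2(\overline X)^\tr$ in $H_2(\operatorname{Alb}\overline X)$.
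\end{prop}

\begin{proof}
A set of homogeneous elements of $I$ generates $I$ if it spans $I/[F,I]=H_2(\g)$. By (H2) this space is a quotient of $\Gr^WH_2(X)$.

Remove the singular locus of $D$ from $\overline X$. This does not change $H_2$, since the locus has codimension at least two. Let $D_i$ be the components of what remains of $D$. The Gysin sequence reads
\[
\bigoplus_iH_1(D_i)(1)\longrightarrow H_2(X)\longrightarrow H_2(\overline X)\longrightarrow\bigoplus_i\Q(1).
\]
It shows that $(\Gr^W_{-2}H_2(X))^\tr=H_2(\overline X)^\tr$. The map to $I_2\subset\bigwedge^2E_1$ is dual to the cup product, and the last assertion follows.

As $H_2(\overline X)$ is pure of weight $-2$, the space $W_{-3}H_2(X)$ lies in the image of the first arrow. This image is spanned by tubes over loops in the $D_i$. Let $N_i$ be the punctured normal bundle of $D_i$. The map $H_1(N_i)\to H_1(D_i)$ is onto. So the tubes span the images of the subspaces $H_1(\Gm)\otimes H_1(N_i)$ of $H_2(\Gm\times N_i)$, under the action map $\Gm\times N_i\to N_i$ followed by specialization.

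Apply (H1), (H2) and the exact functor $\Gr^W$. We find that, in weights at most $-3$, the space $H_2(\g)$ is spanned by cycles $\bar t\wedge\bar e$ with $[\bar t,\bar e]=0$. Here $\bar t\in\g_2$ is the image of a generator of $H_1(\Gm)$, and $\bar e$ is the image of a generator of $\g(N_i)$. So $\bar t$ is a Tate class, and $\bar e$ may be taken either in $\g_1$ or to be a Tate class of $\g_2$. By semisimplicity, Tate classes of $\g_2$ lift to Tate classes of $F_2$. If $t$ and $e$ are such lifts, the cycle $\bar t\wedge\bar e$ corresponds to $\pm[t,e]$ in $I/[F,I]$.
\end{proof}

\begin{coro}\label{cor:act}
There is a unique action of $\mathbf H$ on the graded Lie algebra $\g(X)$ which is the given one on $\g_1(X)=H_1(\operatorname{Alb}\overline X)$ and is multiplication by $\nu$ on the Tate classes of $\g_2(X)$. Every morphism $\g(X)\to\g(Y)$ of Lie algebras in Hodge structures is equivariant.
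\end{coro}

\begin{proof}
Let $\mathbf H$ act on $E_1$ as given and on $E_2$ by $\nu$. It then acts on $F$, and multiplies every Tate class of $F_2$ by $\nu$. We check that the generators of $I$ in Proposition \ref{prop:pres} span a stable subspace.

The space $I_2$ is stable by Proposition \ref{prop:two}. A bracket of two Tate classes is multiplied by $\nu^2$. For a fixed Tate class $t$, the $e\in E_1$ with $[t,e]\in I$ form a Hodge substructure, which is stable by Lemma \ref{lem:L}.

The action thus descends to $\g(X)$ and has the stated properties. Uniqueness holds because $\g(X)$ is generated by $\g_1(X)$ and by Tate classes. Equivariance can be checked on the same generators, where it follows from Lemma \ref{lem:L}.
\end{proof}

\section{The automorphism group of a tower}\label{sec:aut}

\subsection{Towers}\label{sec:tower}

\begin{defn}
A \emph{tower} $\T$ is a collection of varieties, each with a nonempty set of ordinary or tangential base points, together with a collection of structure maps between the resulting groupoids. A $\Lambda$-point of $\Aut(\T)$ is a family of automorphisms of the groupoids $\Pi(X)_\Lambda$ which fix the objects and commute with these maps.
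\end{defn}

An automorphism is determined by its action on the finite-dimensional truncated path modules, and the conditions imposed are closed. So $\Aut(\T)$ is an affine group scheme. By (M1) it receives a homomorphism from $G$.

The $\m_{0,n}$, with their forgetful maps, permutations, boundary maps and standard tangential base points, form the tower of \cite{Sou}. Adding all connected finite \'etale covers and the lifts of these maps gives the tower discussed in the introduction. The group $\Aut(\Pi)$ belongs to the tower of all varieties, all $k$-points and all morphisms.

\begin{prop}\label{prop:section}
The group $\mathbf H$ acts on all the groupoids $\Pi(X)$, with all their base points, compatibly with every structure map. The induced action on $\g(X)$ is that of Corollary \ref{cor:act}. In particular there is a homomorphism $s\colon\mathbf H\to\Aut(\T)$ for every tower $\T$.
\end{prop}

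\begin{proof}
By (H1), the cocharacter $\wt$ makes $\mathcal O(\Pi(X;a,b))$ a non-negatively graded algebra whose part of degree zero is $\Q$. The projection onto this part is a rational point $\gamma_{ab}$ of $\Pi(X;a,b)$, and it is the only point fixed by $\wt$. By this uniqueness, $\gamma_{bc}\gamma_{ab}=\gamma_{ac}$, and structure maps send these distinguished paths to distinguished paths.

The splitting also identifies $\Lie\Pi(X;a,a)$ with the completion $\widehat\g(X)$, compatibly with conjugation by the $\gamma_{ab}$. Every point of $\Pi(X;a,b)$ is therefore uniquely of the form $\gamma_{ab}\exp\xi$ with $\xi$ in $\widehat\g(X)$. Composition of paths is multiplication of the factors $\exp\xi$. A structure map acts on $\xi$ through its associated graded, which is a morphism of Lie algebras in Hodge structures. By Corollary \ref{cor:act}, the formula
\[
s(h)(\gamma_{ab}\exp\xi)=\gamma_{ab}\exp(h\xi)
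\]
defines an action with the required properties.
\end{proof}

\subsection{The short exact sequence}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\phi$ be a point of $\Aut(\Pi)$. Let $g$ be its action on the groups $\Pi(A;0,0)=H_1(A)$, and let $\nu$ be its action on $H_1(\Gm)$. Then $g$ commutes with homomorphisms. Consider an ample line bundle on $A$, with its zero section removed. Its fundamental group is a central extension of $\pi_1(A)$ by the fundamental group of a fibre $\Gm$, and the commutator pairing is the Riemann form, up to sign. Since $\phi$ commutes with the projection and with the inclusion of the fibre, $(g,\nu)$ lies in $\mathbf L$.

Now let $f\colon X\to A$ be a morphism. The map $f^*$ on $H^2(A)=\bigwedge^2H^1(A)$ is the composite of the equivariant map $\bigwedge^2H^1(A)\to\bigwedge^2H^1(X)$ with the cup product. By (H2), the kernel of the cup product is the kernel of $\bigwedge^2H^1(\mathfrak p)\to H^2(\mathfrak p)$, which is stable under every automorphism of $\mathfrak p$. So $g$ preserves $\ker f^*$, and $(g,\nu)\in\mathbf H$ by Proposition \ref{prop:two}.

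We have obtained a homomorphism $\Aut(\Pi)\to\mathbf H$, of which $s$ is a section. Let $\mathbf U$ be its kernel. The map from $X$ to its semi-abelian Albanese variety is an isomorphism on $H_1$. As $\mathbf U$ acts trivially on $H_1$ of tori and of abelian varieties, it acts unipotently on $H_1(X)$. The truncated path modules have stable filtrations whose graded pieces are quotients of tensor powers of $H_1(X)$. So $\mathbf U$ acts unipotently on all of them, and it is pro-unipotent.
\end{proof}

\section{Comparison with the motivic Galois group}\label{sec:comp}

\subsection{Schoen's Prym varieties}
Let $K=\Q(\zeta)$, where $\zeta$ is a primitive cube root of unity. Let $n\geq3$, and let $\widetilde C\to C_0$ be a connected \'etale cyclic cover of degree three of a projective curve of genus $n+1$. Let $A$ be the quotient of the Jacobian of $\widetilde C$ by the image of the Jacobian of $C_0$.

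Then $V=H_1(A)$ is a Hermitian $K$-vector space of dimension $2n$. We write $V_\C=V_+\oplus V_-$ for the two eigenspaces of $K$, which are dual to each other. By Riemann--Roch each of them has Hodge numbers $(n,n)$. We use two theorems.
\begin{enumerate}
\item[(S)] (Schoen \cite{Sch}.) The plane $\bigwedge^{2n}_KH^1(A)\subset H^{2n}(A)$ of Weil classes is spanned by algebraic cycles. Its complexification is $\det V_+^\vee\oplus\det V_-^\vee$.
\item[(L)] (Looijenga \cite{Loo}.) The Zariski closure of the monodromy group of $V$, over the moduli space of such covers, contains $SU(V)$.
\end{enumerate}

Take a variety, defined over a number field, which is finite \'etale over the moduli stack of such covers with a marked point $x\in\widetilde C$. It carries the local system $J/J^3$, where $J$ is the augmentation ideal of $\Q[\pi_1(\widetilde C,x)]$. By Serre's form of Hilbert irreducibility \cite[\S10.6]{Ser}, there is a closed point at which the image of Galois in $GL(J/J^3\otimes\Q_\ell)$ contains an open subgroup of the geometric monodromy group.

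For each $n$ we fix such a point, and call the corresponding abelian variety $A_n$. It has two properties.
\begin{enumerate}
\item[(P1)] The image of $G$ in $GL(J/J^3)$ contains the identity component of the algebraic monodromy group. This follows from (M3).
\item[(P2)] The Mumford--Tate group of $A_n$ contains $SU(V)$. This follows from (L), because an open subgroup of the Galois group acts through the Mumford--Tate group \cite{Del82}.
\end{enumerate}
In particular $A_n$ is simple, and its endomorphism algebra is $K$.

\subsection{A non-motivic torus}
Let $U(1)$ be the torus over $\Q$ of elements of norm one in $K$. For $\lambda\in U(1)$, let $t_n(\lambda)$ act on $H_1(B)$ by $\lambda$ on the $A_n$-isotypic component, and trivially on the other isotypic components. These components are orthogonal for every polarization, and every Rosati involution induces complex conjugation on $K$. So $t_n(\lambda)$ is a point of $\mathbf L$, with $\nu=1$. The $A_n$ are pairwise non-isogenous, and we obtain an embedding of $\mathbf T=\prod_{n\geq3}U(1)$ in $\mathbf L$.

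\begin{prop}\label{prop:torus}
The torus $\mathbf T$ is contained in $\mathbf H$. Its intersection with the image of $G$ is contained in $\prod_n\mu_{2n}$.
\end{prop}

\begin{proof}
Fix $n$, put $A=A_n$, and let $B$ be any abelian variety. The Lie algebra of the Mumford--Tate group of $A\times B$ is reductive, and maps onto that of $A$. By (P2) it is a direct sum of ideals $\s\oplus\mathfrak r$, where $\s$ maps isomorphically to $\mathfrak{su}(V)$.

We claim that $\s$ acts trivially on $H_1(B')$ for every simple factor $B'$ of $B$ not isogenous to $A$. Write the derivative of the Hodge cocharacter as $\mu=\mu_\s+\mu_{\mathfrak r}$, normalized to have eigenvalues $0$ and $1$ on $H_1$. On each of $V_\pm$ the element $\mu_\s$ has eigenvalues $\pm\frac12$, both with multiplicity $n$, and $\mu_{\mathfrak r}$ is the scalar $\frac12$.

Suppose that $H_1(B')_\C$ has an irreducible constituent $\rho\boxtimes\rho'$, where $\rho$ is a nontrivial representation of $\s_\C=\mathfrak{sl}_{2n}$ of highest weight $\sum a_i\varpi_i$. The extreme eigenvalues of $\mu_\s$ on $\rho$ are $\pm\frac12\sum a_i\min(i,2n-i)$. They differ by at most $1$. So $\rho$ is $V_+$ or $V_-$, and $\mu_{\mathfrak r}$ acts on $\rho'$ by $\frac12$. This holds for every such constituent. Consequently $\Hom_\s(V,H_1(B'))$ is a nonzero rational Hodge structure on which $\mu$ vanishes. It consists of Hodge morphisms, so $B'$ is isogenous to $A$. The claim follows.

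As a representation of $\s_\C$, the space $H_1(B)_\C$ is thus a sum of copies of $V_+$, of $V_-$ and of the trivial representation. On these, $t_n(\lambda)$ acts by $\lambda$, by $\lambda^{-1}$ and by $1$. In particular $t_n(\mu_{2n})$ acts as the centre of $SL(V_+)$.

The class of a surface in $B$ is a Hodge class in $H_1(B)^{\otimes4}$, so it is invariant under $SL(V_+)$. The weights of $t_n$ which occur in it are therefore divisible by $2n$. They also lie between $-4$ and $4$. As $2n\geq6$, they are zero. This proves that $\mathbf T\subset\mathbf H$.

An element of $G$ with $\nu=1$ fixes all algebraic classes. By (S) it fixes $\det V_+$, on which $t_n(\lambda)$ acts by $\lambda^{2n}$.
\end{proof}

\subsection{Non-motivic unipotent elements}
From now on $A=A_3$, so that $\dim_KV=6$. Let $W=\bigwedge^3_KV$, regarded as a quotient of $H_3(A)=\bigwedge^3_\Q V$. Thus $W_\C=\bigwedge^3V_+\oplus\bigwedge^3V_-$, and $t_3(\lambda)$ acts on $W$ by $\lambda^3$. By (P2) every Tate class $\theta$ in $H_2(A)$ lies in $V_+\wedge V_-$. Hence
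\begin{equation}\label{eq:kill}
\theta\wedge v\ \text{ maps to $0$ in $W$, for every Tate class $\theta$ and every $v\in V$.}
\end{equation}

Let $\theta$ be dual to the fifth power of a polarization, and let $\omega\in H^6(A)$ be a nonzero Weil class. By (S), the operator
\[
\xi\longmapsto\omega\cap(\theta^3\wedge\xi)
\]
on $H_*(A)$ is induced by an algebraic correspondence $\Omega$ of degree zero. The class $\theta$ is a perfect pairing between $V_+^\vee$ and $V_-^\vee$, and $\omega$ has a nonzero component in each of the lines $\det V_\pm^\vee$. So $\Omega$ exchanges $\bigwedge^3V_+$ and $\bigwedge^3V_-$ isomorphically, and kills the other two summands of $H_3(A)_\C$. It therefore induces a \emph{$K$-antilinear} bijection of $W$.

Let $(C,x)$ be any pointed projective curve, with a morphism $f\colon C\to A$. Write $H_C=H_1(C)$, let $\theta_C\in H_C\otimes H_C$ be the middle component of the diagonal, and let $J$ be the augmentation ideal of $\Q[\pi_1(C,x)]$. There is an exact sequence
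\begin{equation}\label{eq:J}
0\longrightarrow(H_C\otimes H_C)/\Q\theta_C\longrightarrow J/J^3\longrightarrow H_C\longrightarrow0 .
\end{equation}
Let $u$ be an automorphism of $\Pi(C;x,x)_\C$ which is trivial on $H_C$. It acts on $J/J^3$ by $1+\tau(u)$, where $\tau(u)$ maps the right-hand term of \eqref{eq:J} to the left-hand term. We define
\[
c_f(u)\in W_\C
\]
as the image of $(\tau(u)\otimes1)\theta_C$ under $H_C^{\otimes3}\to\bigwedge^3V\to W$.

This is well defined by \eqref{eq:kill}, and it is additive in $u$. An inner automorphism contributes a term of the form $f_*(\theta_C\wedge v)$, which vanishes by \eqref{eq:kill}. So $c_f(u)$ only depends on the outer class of $u$. If $\phi$ is a point of $\Aut(\Pi)$ with image $(g,\nu)$ in $\mathbf H$, then
\begin{equation}\label{eq:equiv}
c_f(\phi u\phi^{-1})=\nu^{-1}g\,c_f(u).
\end{equation}
For a one-cycle written as $Z=\sum n_if_{i*}[C_i]$, we put $c_Z=\sum n_ic_{f_i}$.

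Let $G_1$ be the kernel of $G\to\mathbf H$. The next lemma rests on the relation between Ceresa cycles and $J/J^3$, known in the Hodge and $\ell$-adic settings from Harris, Pulte, Hain--Matsumoto \cite{HM} and Darmon--Rotger--Sols \cite{DRS}. We need it for $G$, and so give a proof.

\begin{lem}\label{lem:rel}
Let $Z$ be a homologically trivial one-cycle on $A$, and let $Z'$ represent $\Omega_*Z$. Then $c_{Z'}(u)=\Omega\,c_Z(u)$ for every $u\in G_1(\C)$.
\end{lem}

\begin{proof}
We work in $D^b(\operatorname{Rep}G)$, using (M2). Let $p\colon R(A)\to V[1]$ be the projection which kills the summand $\Q$ given by the origin and is the identity on $H_1$. Compose the $i$-fold diagonal with $p^{\otimes i}$ and with the exterior product, and divide by $i!$. This gives maps $R(A)\to H_i(A)[i]$ whose sum is an isomorphism, as one sees on homology.

Any one-cycle $Y$ defines a morphism $\Q(1)[2]\to R(A)$. Let $y_i\in\Ext^{i-2}_G(\Q(1),H_i(A))$ be its components, so that $y_2$ is the homology class. The restriction of $y_3$ to $G_1$ is a homomorphism $G_1\to H_3(A)$. Let $e_Y$ be its projection to $W$.

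The correspondence $\Omega$ is an endomorphism of $R(A)$. Its components $H_i(A)[i]\to H_3(A)[3]$ vanish for $i>3$, and the components of $Z$ vanish for $i<3$. Hence $e_{Z'}=\Omega\,e_Z$. It remains to show that, for $Y=f_*[C]$, the map $e_Y$ is $c_f$ times a nonzero constant independent of $C$ and $f$.

Choose a decomposition $R(C)=\Q\oplus H_C[1]\oplus\Q(1)[2]$ whose first summand is given by $x$, and let $\epsilon$ and $q$ be the first two projections. Then $pf=f_*q+\kappa\epsilon$ for some $\kappa\in\Ext^1_G(\Q,V)$. Expand $(pf)^{\otimes3}$, and apply it to the threefold diagonal of the fundamental class. The terms containing $\kappa$ at least twice are zero, since $\epsilon$ and $q$ kill the fundamental class. Those containing it once have the form $\kappa\wedge f_*\theta_C$, and vanish in $W$. We are left with
\[
\bigl((q\otimes q)\Delta\otimes1\bigr)\circ(1\otimes q)\Delta\quad\text{restricted to }\Q(1)[2].
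\]

On $\Q(1)[2]$, the map $(1\otimes q)\Delta$ has three components. The one in $\Q\otimes H_C[1]$ is zero for degree reasons. The one in $\Q(1)[2]\otimes H_C[1]$ contributes a multiple of $\theta_C$, which vanishes in $W$. The remaining one is $\theta_C$. Up to a universal constant, $y_3$ thus has the same image in $\Ext^1_G(\Q(1),W)$ as $(\delta\otimes1)\theta_C$, where
\[
\delta\in\Ext^1_G(H_C,H_C\otimes H_C)
\]
is the restriction of $(q\otimes q)\Delta$ to $H_C[1]$.

Finally, Beilinson's description is $J/J^3=H_2(C^2,\,x\times C\cup\Delta\cup C\times x)$. This is $H_2$ of the cone of the diagonal $\widetilde R(C)\to\widetilde R(C)^{\otimes2}$, where the tilde denotes the reduced complex. So the extension \eqref{eq:J} has class $\pm\delta$ modulo $\theta_C$. On $G_1$ the class $\delta$ therefore restricts to $\pm\tau$, modulo $\theta_C$, as required.
\end{proof}

\begin{lem}\label{lem:nonzero}
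Let $f\colon\widetilde C\to A$ be the Abel--Prym map. There is $u\in G_1(\C)$ with $c_f(u)\neq0$.
\end{lem}

\begin{proof}
The curve $C_0$ has genus four. Choose a standard system of loops $a_1,b_1,\dots,a_4,b_4$ such that the cover is trivial over a subsurface $\Sigma$ of genus three, with one boundary component, containing the first six loops and not containing the image of $x$. The lifts of these six loops to one copy of $\Sigma$ form a $K$-basis of $V$. We denote them by the same letters.

In $\Sigma$, take a bounding pair homologous to $a_2$ which bounds a subsurface of genus one containing $a_1$ and $b_1$. The associated bounding pair map lifts to a mapping class $\varphi$ of $(\widetilde C,x)$. This lift is a product of three bounding pair maps, permuted by the deck group, and it acts trivially on $H_1(\widetilde C)$. By Johnson's formula \cite{Joh}, the map $\tau(\varphi)$ is contraction with a trivector whose image in $\bigwedge^3_\Q V$ is
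\[
\pm\sum_{j=0}^2\zeta^ja_1\wedge\zeta^jb_1\wedge\zeta^ja_2 .
\]
So $c_f(\varphi)$ is a nonzero multiple of $a_1\wedge_Kb_1\wedge_Ka_2$, and it is not zero.

A power of $\varphi$ belongs to the monodromy group of our family, and $\varphi$ acts unipotently on $J/J^3$. So $\varphi$ lies in the identity component of the algebraic monodromy group. By (P1), some $g_0\in G(\C)$ acts on $J/J^3$ as $\varphi$ does. Let $u$ be the commutator $\wt(2)\,g_0\wt(2)^{-1}g_0^{-1}$. The image of $\wt$ is central in $\mathbf H$, so $u\in G_1(\C)$. Since $W(-1)$ has weight $-1$, formula \eqref{eq:equiv} gives $c_f(u)=(2^{\pm1}-1)\,c_f(\varphi)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The groups $G$ and $s(\mathbf H)$ act on all groupoids, with all base points. Suppose that two elements of the group which they generate have the same image in $\Aut(\T)$. By Belyi's theorem, every projective curve has a dense open subset which belongs to $\T$. So the two elements induce the same outer automorphism of the unipotent fundamental group of every projective curve. They then have the same image in $\mathbf H$, because every abelian variety is a quotient of a Jacobian. If this image is trivial, they also have the same invariants $c_Z$.

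It follows that $s$ embeds $\mathbf T$ in $\Aut(\T)$. Part (1) is now Proposition \ref{prop:torus}.

For part (2), take $f$ and $u$ as in Lemma \ref{lem:nonzero}. The cycle $Z=f_*[\widetilde C]-(-f)_*[\widetilde C]$ is homologically trivial, and $c=c_Z(u)=2c_f(u)$ is not zero. Let $Z'$ represent $\Omega_*Z$. Choose $\lambda\in K$ of norm one with $\lambda^6\neq1$, and put
\[
u'=s(t_3(\lambda))\;u\;s(t_3(\lambda))^{-1}.
\]
Like $u$, this element acts trivially on every $\Gr^WH_1(X)$. By \eqref{eq:equiv}, Lemma \ref{lem:rel} and the antilinearity of $\Omega$,
\[
c_{Z'}(u')=\lambda^3\,\Omega c,\qquad \Omega\,c_Z(u')=\Omega(\lambda^3c)=\bar\lambda^3\,\Omega c .
\]
These vectors are different, because $\Omega c\neq0$ and $\lambda^3-\bar\lambda^3$ is invertible in $K$. An element of $G$ with the same image as $u'$ in $\Aut(\T)$ would lie in $G_1$ and would contradict Lemma \ref{lem:rel}.
\end{proof}

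The proof also shows that the image of $G$ is not a normal subgroup of $\Aut(\T)$.

\subsection{Relations between iterated integrals}
Huber and W\"ustholz \cite{HW} proved that all linear relations between periods of curves follow from bilinearity and functoriality. For iterated integrals one would consider the following $k$-algebra $\mathcal P$. Its generators are symbols $\int_\gamma\eta$, where $\gamma$ is a homotopy class of paths between $k$-points of any variety $X$, and $\eta$ is a regular function on the corresponding unipotent de Rham path torsor. Its relations are:
\begin{itemize}
\item the map $\eta\mapsto\int_\gamma\eta$ is a homomorphism of $k$-algebras (linearity and the shuffle product);
\item the formula for the composition of paths;
\item $\int_{f\gamma}\eta=\int_\gamma f^*\eta$ for every morphism $f$.
\end{itemize}

\begin{coro}
The period map $\mathcal P\to\C$ is not injective.
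\end{coro}

\begin{proof}
Let $\gamma_1,\dots,\gamma_6$ be loops on $A=A_3$ forming a $K$-basis of $V$. Let $\eta_1,\dots,\eta_6$ be a basis of one of the two eigenspaces of $K$ in $H^1_{dR}(A/k)$. By (S), the class $\eta_1\wedge\dots\wedge\eta_6$ is a $k$-linear combination of cycle classes. So there is $\beta\in k^\times$ such that the element
\[
\det\Bigl(\int_{\gamma_j}\eta_i\Bigr)-\beta\Bigl(\oint\frac{dz}z\Bigr)^3
\]
of $\mathcal P$ has period zero.

Choose $\lambda$ as above. Integrating along $s(t_3(\lambda))\gamma$ instead of $\gamma$ defines a second homomorphism $\mathcal P\to\C$, by Proposition \ref{prop:section}. It multiplies the determinant by $\lambda^{\pm6}\neq1$ and leaves $2\pi i$ unchanged. The element above is therefore not zero in $\mathcal P$.
\end{proof}

\section{Remaining questions}\label{sec:open}

Our automorphisms use rational coefficients in an essential way, and say nothing about the profinite Grothendieck--Teichm\"uller group. They also use the fact that the local systems considered become unipotent on a finite cover. By Ayoub's theorem they cannot extend to all local systems of geometric origin on all varieties. We have not decided the intermediate case.

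\begin{ques}
Complete the fundamental groupoids of the $\m_{0,n}$ with respect to all local systems of geometric origin. Is every automorphism of this tower motivic?
\end{ques}

Theorem \ref{thmA} determines the reductive part of $\Aut(\Pi)$. For the unipotent part we have only shown that it is larger than the image of $G_1$.

\begin{ques}
Is $\mathbf U$ topologically generated by the conjugates of the image of $G_1$ under $s(\mathbf H)$?
\end{ques}

\end{document}
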